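# Fisher's Combination Test under Negative Gaussian Dependence, with a Slepian Inequality for Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combining $p$-values is a basic task in global testing, and Fisher's method is the classical way to do it. Its chi-square calibration assumes independence. Moment calculations suggest that the method is conservative when the test statistics are negatively correlated, but they do not control its Type-I error rate. We prove that the unmodified test is valid for one-sided Gaussian $p$-values with nonpositive correlations, at every level $\alpha\le0.05$. The result holds for any number of tests, any positive weights and any such correlation matrix, singular or not. It follows from a new comparison inequality: beyond a dimension-free quantile, the tail probability of a sum of convex increasing scores of Gaussian variables increases with every correlation, provided that the scores satisfy a growth condition. We also show that some restriction on the level is necessary, and that negative association alone does not give validity at any level.

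## 1 Introduction

Many studies test one global null hypothesis through several statistics, and these statistics are often negatively correlated by construction. Deviations from a common mean, successive differences and multinomial cell counts are familiar examples. The standard way to pool the resulting $p$-values is the method of Fisher (1932), or its weighted form (Good, 1955). Both are calibrated under independence. It is natural to ask whether they keep their level under negative correlation.

Earlier work does not answer this question. Brown (1975) and Kost and McDermott (2002) approximated the null distribution by matching two moments. Negative correlation lowers the variance of Fisher's statistic, which suggests that the test is conservative. The statistic is also smaller in convex order than under independence (Shao, 2000; Müller, 2001). Together with the tail comparison of Pinelis (1998), this bounds the size by $e\alpha$. Under arbitrary dependence, Vovk and Wang (2020) showed that $e$ times the geometric mean of the $p$-values is a valid $p$-value. Chi, Ramdas and Wang (2025) studied multiple testing under negative dependence systematically and obtained bounds for the Simes test and for e-values.

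Other combination tests show that the answer is not automatic. By the inequality of Slepian (1962), negative correlation makes the exactly calibrated minimum-$p$ test anti-conservative. The Simes test can be anti-conservative as well (Hochberg and Rom, 1995). For nonpositive Gaussian correlations, Lyu and Wang (2026) recently bounded its size at level $0.05$ by $0.05147$. To our knowledge, the finite-sample validity of Fisher's test in this model has remained open.

In this work we prove validity for all $\alpha\le0.05$, with no correction factor and no condition on the dimension. We show more generally that the rejection probability strictly decreases when correlations decrease, as long as that probability is small. This is a counterpart of Slepian's inequality for sums, with the direction reversed.

The proof starts from Gaussian interpolation (Plackett, 1954; Price, 1958), which reduces the problem to the concavity of a weighted distribution function. Locating the mode of a weighted law is a known way to compare tails of gamma sums and quadratic forms (Bock et al., 1987; Székely and Bakirov, 2003). Our weighted law has no explicit form, but its weight involves only two coordinates. We use the symmetrization of Ehrhard (1983) to replace all the other coordinates by a single one, a device also used by Latała and Oleszkiewicz (1999). Concavity is then proved ray by ray in $\mathbb R^3$. This is why the admissible levels do not shrink as the number of tests grows.

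Section 2 describes the tests, and Section 3 states the results. Section 4 gives exact numerical values in a simple case, and Section 5 concludes. All proofs are in the supplement at the end of the paper.

## 2 Methodology

### 2.1 One-Sided Tests with Correlated Statistics

Let $X=(X_1,\dots,X_n)^\top\sim N(\mu,R)$, where $n\ge2$ and $R$ is a possibly singular correlation matrix. We test
$$H_0:\ \mu_k\le0\text{ for all }k\qquad\text{versus}\qquad H_1:\ \mu_k>0\text{ for some }k.$$
Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and put $\bar\Phi=1-\Phi$. The marginal $p$-values are $p_k=\bar\Phi(X_k)$.

We call $R$ *nonpositive* if $R_{ij}\le0$ for all $i\ne j$. For example, suppose that independent normal groups have a common variance and sample fractions $\pi_1,\dots,\pi_n$. The standardized deviations of the group means from the grand mean then have
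$$R_{ij}=-\Big\{\frac{\pi_i\pi_j}{(1-\pi_i)(1-\pi_j)}\Big\}^{1/2},\qquad i\neq j.$$
This matrix is nonpositive and singular.

### 2.2 Fisher's Test and Other Sum-Type Tests

A sum-type test rejects for large values of
$$S=\sum_{k=1}^n f_k(X_k),$$
where the scores $f_k$ are increasing. Its rejection probability over $H_0$ is largest at $\mu=0$, so we define
$$P_R(c)=P(S>c),\qquad X\sim N(0,R).$$

The *Fisher scores* with weights $w_k>0$ are $f_k(x)=-w_k\log\bar\Phi(x)$. They give $S=-\sum_kw_k\log p_k$. Let $c_\alpha$ solve $P_I(c_\alpha)=\alpha$, where $I$ is the identity matrix. Fisher's test rejects $H_0$ when $S>c_\alpha$. For unit weights, $2c_\alpha$ is the upper $\alpha$-quantile of $\chi^2_{2n}$.

## 3 Theoretical Properties

We use two assumptions on the scores and two on a pair of correlation matrices $R$ and $R'$.

**Assumption 1.** Each $f_k$ is twice continuously differentiable, $f_k'>0$, $f_k''>0$, and $f_k''$ has at most polynomial growth.

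**Assumption 2.** There is a constant $\kappa>0$ such that $xf_k''(x)\le\kappa f_k'(x)$ for all $x>0$ and all $k$.

**Remark 1.** Fisher scores satisfy Assumption 1, and they satisfy Assumption 2 with $\kappa=1$; see Section S.1. Neither assumption depends on the weights.

**Assumption 3.** $R\ne R'$, and $R_{ij}\le R'_{ij}$ for all $i,j$.

**Assumption 4.** $R'_{ij}\le0$ whenever $R_{ij}<R'_{ij}$.

**Remark 2.** Assumption 3 is the ordering in Slepian's inequality. Assumption 4 restricts only the entries that change.

**Theorem 1 (Tail Comparison).** *Suppose that Assumptions 1 and 3 hold. Then*
$$P_R(c)<P_{R'}(c)$$
*in each of the following cases:*

1. *Assumption 2 holds and $P_{R'}(c)<\bar\Phi(\sqrt{2+2\kappa})$;*
2. *the scores are Fisher scores and $P_{R'}(c)\le0.025$;*
3. *the scores are Fisher scores, Assumption 4 holds, and $P_{R'}(c)\le0.05$.*

Convex-order results compare the integrated tails $\int_c^\infty P_R(s)\,ds$. Theorem 1 compares the tail probabilities themselves, and hence the critical values. Taking $R'=I$ in case 3 gives our main conclusion.

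**Theorem 2 (Finite-Sample Size).** *For every $n\ge2$, all positive weights, every nonpositive correlation matrix $R$ and every $0<\alpha\le0.05$,*
$$\sup_{\mu\in H_0}P\Big(-\sum_{k=1}^nw_k\log p_k>c_\alpha\Big)\le\alpha.$$
*Equality holds if and only if $R=I$.*

Some bound on the level is necessary, and the Gaussian assumption cannot be replaced by negative association.

**Proposition 1.** *Consider Fisher's test with unit weights.*

1. *For every nonpositive $R\ne I$ there is an $\alpha\in(0.05,1)$ such that $P_R(c_\alpha)>\alpha$.*
2. *For every $\alpha\in(0,1)$ there are two negatively associated uniform $p$-values for which the test rejects with probability greater than $\alpha$.*

Case 2 of Theorem 1 gives results for correlations of either sign.

**Theorem 3 (General Correlation).** *Let $0<\alpha\le0.025$, and use Fisher scores.*

1. *If $P_{R'}(c)=\alpha$, then the critical value $c$ gives a level-$\alpha$ test for every correlation matrix $R$ that is entrywise at most $R'$.*
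2. *If $R\ne I$ has nonnegative entries, then Fisher's test has size strictly greater than $\alpha$.*
3. *If $\sum_kw_k=1$, then $P(\prod_kp_k^{w_k}\le\alpha)\le\alpha$ under $H_0$, for every correlation matrix $R$.*

**Remark 3.** Theorem 1 also applies to the one-sided quadratic statistic $\sum_k(X_k)_+^2$. For $Z\sim N(0,1)$, the score $f_\varepsilon(x)=E(x+\varepsilon Z)_+^2$ has
$$f_\varepsilon'(x)=2x\Phi(x/\varepsilon)+2\varepsilon\phi(x/\varepsilon),\qquad f_\varepsilon''(x)=2\Phi(x/\varepsilon).$$
It therefore satisfies Assumptions 1 and 2 with $\kappa=1$. The limiting statistic is homogeneous, so it has no atom at any $c>0$. Letting $\varepsilon\to0$ gives $P_R(c)\le P_{R'}(c)$ under Assumption 3, whenever $c>0$ and $P_{R'}(c)<\bar\Phi(2)$.

## 4 Numerical Properties

For two tests with unit weights, the size has a closed form at the extreme correlations. Put $t=e^{-c_\alpha}$, so that $t(1-\log t)=\alpha$. If $R_{12}=1$, then $p_2=p_1$ and the size is $\sqrt t$. If $R_{12}=-1$, then $p_2=1-p_1$ and the size is $1-\sqrt{(1-4t)_+}$. Table 1 evaluates these formulas; no simulation is involved.

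**Table 1.** Exact size of Fisher's test for two Gaussian $p$-values.

| $\alpha$ | $R_{12}=-1$ | $R_{12}=0$ | $R_{12}=1$ |
|---|---|---|---|
| 0.01 | 0.0026 | 0.01 | 0.036 |
| 0.025 | 0.0076 | 0.025 | 0.062 |
| 0.05 | 0.018 | 0.05 | 0.093 |
| 0.75 | 1 | 0.75 | 0.618 |

At conventional levels, the sizes in the table increase with the correlation. The order is reversed in the last row, in line with Proposition 1.

## 5 Conclusion

Fisher's test needs no adjustment for nonpositively correlated one-sided Gaussian statistics at levels up to $0.05$. This follows from a dimension-free comparison of the upper tails of sums. We do not claim that the constants $0.05$ and $0.025$ are optimal, and we have not determined the largest level for which Theorem 2 holds. In particular, our proof does not cover $\alpha=0.1$. Two-sided $p$-values are also outside its scope, because their scores are not monotone.

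## Supplement: Proofs

### S.1 Known Facts

Let $\gamma_d$ denote the standard Gaussian measure on $\mathbb R^d$. We use three published results.

**(F1) Ehrhard (1983).** If $A,B\subset\mathbb R^d$ are convex, $a,b\in\mathbb R$, $\gamma_d(A)\ge\Phi(a)$ and $\gamma_d(B)\ge\Phi(b)$, then for $0\le\lambda\le1$,
$$\gamma_d(\lambda A+(1-\lambda)B)\ge\Phi(\lambda a+(1-\lambda)b).$$

**(F2) Gaussian interpolation (Plackett, 1954; Price, 1958).** Let $R_\tau=(1-\tau)R+\tau R'$ for correlation matrices $R,R'$, and let $E_\tau$ denote expectation under $N(0,R_\tau)$. If $T$ is $C^2$ and its second derivatives have polynomial growth, then
$$\frac{d}{d\tau}E_\tau T(X)=\sum_{i<j}(R'_{ij}-R_{ij})\,E_\tau\,\partial_i\partial_jT(X).$$

**(F3) Sampford (1953).** The hazard function $h=\phi/\bar\Phi$ is convex on $\mathbb R$, and $0<h'<1$.

Put $m(x)=h(x)-x$. Since $h'=hm$, (F3) shows that $m$ is positive, decreasing and convex. For Fisher scores,
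$$f_k'=w_kh,\qquad 0<f_k''<w_k,\qquad f_k''/f_k'=m.$$
The inequality $m(m+x)=h'<1$ gives the bound of Birnbaum (1942),
$$x\,m(x)<\frac{x(\sqrt{x^2+4}-x)}2=\frac{2}{1+\sqrt{1+4/x^2}}<1,\qquad x>0.\tag{1}$$
This verifies Remark 1.

Under Assumption 1, $S$ is strictly convex on the range of $R$, which is a subspace of dimension at least one. Each line in this subspace meets a level set of $S$ in at most two points, so $S$ has no atoms. Also, $S$ is unbounded above on this subspace, so $P_R(c)>0$ for all $c$. Writing $X=R^{1/2}\xi$ with $\xi$ standard normal, dominated convergence shows that $P_R(c)$ is continuous in $(R,c)$.

### S.2 Reduction to Three Dimensions

Throughout Sections S.2–S.4, Assumption 1 holds, and we fix a correlation matrix $R$ and a pair $i\ne j$.

Write $X_k=\langle u_k,\xi\rangle$, where the $u_k$ are unit vectors and $\xi=(v,\zeta)\in\mathbb R^2\times\mathbb R^n$ is standard normal. Choose the coordinates so that $u_i$ and $u_j$ lie in the first factor $\mathbb R^2$. Then $S=S(v,\zeta)$ is a convex function. We abbreviate $x_i=\langle u_i,v\rangle$ and $x_j=\langle u_j,v\rangle$, and define
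$$A(v,s)=\{\zeta:S(v,\zeta)\le s\},$$
$$K_s=\big\{(v,z)\in\mathbb R^2\times\mathbb R:\ \Phi(z)\le\gamma_n(A(v,s))\big\}.$$
For $y=(v,z)\in\mathbb R^3$ and $r>0$, put
$$\omega(y)=f_i'(x_i)f_j'(x_j)\,(2\pi)^{-3/2}e^{-|y|^2/2},$$
$$O_r=\{(v,z):|v|^2+(z_+)^2<r^2\}.$$

**Lemma 1.**

1. *The set $\{(y,s):y\in K_s\}$ is convex, and $K_s$ increases to $\mathbb R^3$ as $s\to\infty$.*
2. *We have $\gamma_3(K_s)=P(S\le s)$ and*
$$F(s):=E\big[f_i'(X_i)f_j'(X_j)1\{S\le s\}\big]=\int_{K_s}\omega(y)\,dy.$$
3. *If $P_R(s)<\bar\Phi(r)$, then $O_r\subset K_s$.*

*Proof.* Since $S$ is convex, each $A(v,s)$ is convex and
$$\lambda A(v,s)+(1-\lambda)A(v',s')\subset A\big(\lambda v+(1-\lambda)v',\ \lambda s+(1-\lambda)s'\big).$$
The convexity in part 1 now follows from (F1). The rest of part 1 holds because $\gamma_n(A(v,s))\uparrow1$ for each $v$.

For fixed $v$, the section $\{z:(v,z)\in K_s\}$ has $\gamma_1$-measure $\gamma_n(A(v,s))$. Part 2 follows by Fubini's theorem, since $X_i$ and $X_j$ depend only on $v$.

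For part 3, suppose that $y\notin K_s$. By separation, $K_s\subset\{x:\langle e,x\rangle\le\langle e,y\rangle\}$ for some unit vector $e$. Hence $\Phi(r)<\gamma_3(K_s)\le\Phi(|y|)$. Thus $K_s$ contains the centered ball of radius $r$. By its definition, $K_s$ is also closed under decreasing $z$, so it contains $O_r$. ∎

### S.3 Concavity along Rays

We call $r>0$ *admissible* for the pair $(i,j)$ if there is a point $y_0\in O_r$ such that
$$\Psi(y):=-\langle y-y_0,\nabla\log\omega(y)\rangle>2\qquad\text{for all }y\notin O_r.\tag{2}$$

Fix a smooth nondecreasing function $g$ with $g=0$ on $(-\infty,0]$ and $g=1$ on $[1,\infty)$. For a given $c$ and for $\delta>0$, put $g_\delta(s)=g((s-c)/\delta)$.

**Lemma 2.** *Suppose that $r$ is admissible, $c_0<c$, and $P_R(c_0)<\bar\Phi(r)$. Then*
$$D_\delta:=E\big[g_\delta''(S)f_i'(X_i)f_j'(X_j)\big]$$
*satisfies $D_\delta\ge0$ for every $\delta>0$, and $\liminf_{\delta\to0}D_\delta>0$.*

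*Proof.* By Lemma 1, the open set $O_r$ lies in the interior of $K_{c_0}$. For a unit vector $\theta\in\mathbb R^3$ and $s\ge c_0$, define
$$\ell_\theta(s)=\sup\{t\ge0:y_0+t\theta\in K_s\},$$
$$q_\theta(t)=t^2\omega(y_0+t\theta),\qquad F_\theta(s)=\int_0^{\ell_\theta(s)}q_\theta(t)\,dt.$$
Polar coordinates centered at $y_0$ give $F(s)=\int F_\theta(s)\,d\theta$. Integration by parts and Fubini's theorem then give
$$D_\delta=\int g_\delta''\,dF=\int D_{\delta,\theta}\,d\theta,\qquad D_{\delta,\theta}:=-\int g_\delta'''(s)F_\theta(s)\,ds.\tag{3}$$

By part 1 of Lemma 1, there are two possibilities on $(c_0,\infty)$. Either $\ell_\theta$ is identically infinite, or it is finite, concave, nondecreasing and unbounded. In the first case $F_\theta$ is constant and $D_{\delta,\theta}=0$. The directions of the second kind have positive measure, because $\gamma_3(K_c)=1-P_R(c)<1$.

Fix a direction of the second kind, and let $\ell_\theta'$ denote the right derivative. It is right-continuous, and it is strictly positive because $\ell_\theta$ is concave and unbounded.

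For $t\ge\ell_\theta(c_0)$, the point $y_0+t\theta$ is not interior to $K_{c_0}$, so it lies outside $O_r$. By (2),
$$\frac{t\,q_\theta'(t)}{q_\theta(t)}=2-\Psi(y_0+t\theta)<0.$$
Thus $F_\theta$ is an increasing concave function of the concave function $\ell_\theta$, and is therefore concave on $(c_0,\infty)$.

It follows that $-F_\theta''$ is a nonnegative measure. Its absolutely continuous part has density
$$-q_\theta'(\ell_\theta)\,(\ell_\theta')^2-q_\theta(\ell_\theta)\,\ell_\theta''\ \ge\ -q_\theta'(\ell_\theta)\,(\ell_\theta')^2=:k_\theta\qquad\text{a.e.}$$
The function $k_\theta$ is positive and right-continuous, and $g_\delta'$ is a probability density on $[c,c+\delta]$. Hence
$$D_{\delta,\theta}=\int g_\delta'\,d(-F_\theta')\ \ge\ \int g_\delta'(s)k_\theta(s)\,ds\ \longrightarrow\ k_\theta(c)>0\qquad(\delta\to0).$$
Both claims now follow from (3) and Fatou's lemma. ∎

### S.4 Admissible Radii

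**Lemma 3.**

1. *Under Assumption 2, every $r>\sqrt{2+2\kappa}$ is admissible.*
2. *For Fisher scores, $r=\sqrt{3.7}$ is admissible.*
3. *For Fisher scores with $R_{ij}\le0$, $r=\sqrt{2.7}$ is admissible.*

*Proof.* For parts 1 and 2, take $y_0=0$. Then
$$\Psi(y)=|y|^2-\frac{x_if_i''(x_i)}{f_i'(x_i)}-\frac{x_jf_j''(x_j)}{f_j'(x_j)}.$$
Each fraction is nonpositive when its argument is nonpositive, and $|y|\ge r$ outside $O_r$. So Assumption 2 gives $\Psi\ge r^2-2\kappa>2$, which proves part 1.

For Fisher scores, the bound in (1) is increasing in $x$, and $x_i,x_j\le|y|$. With $b=|y|^2$ we obtain
$$\Psi(y)\ge2b-\sqrt{b^2+4b}.$$
For $b>1$, the right side exceeds $2$ exactly when $3b^2-12b+4>0$. This holds for all $b\ge3.7$, which proves part 2.

For part 3, let $\rho=R_{ij}\le0$ and take
$$y_0=\big(-\tfrac12(u_i+u_j),\,-\tfrac15\big).$$
Then $|y_0|^2\le0.54$, so $y_0\in O_r$. We have
$$-\nabla\log\omega(y)=\big(v-m(x_i)u_i-m(x_j)u_j,\ z\big).$$
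With $H(x)=(x+\frac12)m(x)-\frac x2$, this gives
$$\Psi(y)=|v|^2+z^2+\frac z5-H(x_i)-H(x_j)+\frac{|\rho|}2\{m(x_i)+m(x_j)\}.\tag{4}$$

*Step 1: a scalar bound.* We claim that
$$H(x)+0.1\min(x^2,3)\le0.44\qquad\text{for all }x\in\mathbb R.\tag{5}$$
Normal tables give, to four decimals,
$$m(-\tfrac12)=1.0092,\quad m(\tfrac12)=0.6411,\quad m(\tfrac32)=0.4387,\quad m(2)=0.3732.$$
With $t=x+\frac12$,
$$H(x)+0.1x^2=0.275+t\,m(x)-0.6t+0.1t^2.$$
We consider four ranges of $x$.

- If $x\le-\frac12$, then $m(x)\ge1$ and $H(x)\le(1-|x|)/2$. Since $\min(x^2,3)\le2|x|$, the left side of (5) is at most $0.5-0.3|x|\le0.35$.
- If $-\frac12\le x\le\frac12$, convexity gives $m(x)\le1.01-0.36t$. The left side is at most $0.275+0.41t-0.26t^2\le0.275+0.41^2/1.04<0.44$.
- If $\frac12\le x\le\frac32$, convexity gives $m(x)\le0.86-0.21t$. The left side is at most $0.275+0.26t-0.11t^2\le0.275+0.26^2/0.44<0.43$.
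- If $x\ge\frac32$, then $m(x)\le0.44$ and $H(x)\le0.22-0.06x\le0.13$. The left side is at most $0.43$.

This proves (5).

*Step 2: removing the correlation.* We claim that
$$0.1\{\min(x_i^2,3)+\min(x_j^2,3)\}+\frac{|\rho|}2\{m(x_i)+m(x_j)\}\ \ge\ 0.1\min(|v|^2,3).\tag{6}$$
This is immediate if $x_i^2\ge3$ or $x_j^2\ge3$. Otherwise both values of $m$ exceed $m(2)>0.3$. The matrix $u_iu_i^\top+u_ju_j^\top$ on $\mathbb R^2$ has eigenvalues $1\pm\rho$, so $x_i^2+x_j^2\ge(1-|\rho|)|v|^2$. The left side of (6) is then at least
$$0.1\{(1-|\rho|)|v|^2+3|\rho|\}\ge0.1\min(|v|^2,3).$$

*Step 3: conclusion.* Combining (4)–(6) gives
$$\Psi(y)\ge|v|^2+0.1\min(|v|^2,3)+z^2+\frac z5-0.88.$$
Let $y\notin O_r$, where $r^2=2.7$. If $|v|^2\ge2.7$, we use $z^2+z/5\ge-0.01$ to get
$$\Psi(y)\ge2.7+0.27-0.01-0.88=2.08.$$
Otherwise put $\Delta=2.7-|v|^2\in(0,2.7]$. Then $z\ge\sqrt\Delta\ge\Delta/2$, so $z^2+z/5\ge1.1\Delta$. Therefore
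$$\Psi(y)\ge1.1(|v|^2+\Delta)-0.88=2.09.$$
In both cases (2) holds. ∎

### S.5 Proofs of the Main Results

**Proof of Theorem 1.** Put $R_\tau=(1-\tau)R+\tau R'$ and $\beta(\tau)=P_{R_\tau}(c)$ for $0\le\tau\le1$. Choose $r$ as follows.

- In case 1, take $r$ slightly larger than $\sqrt{2+2\kappa}$.
- In case 2, take $r=\sqrt{3.7}<1.93<\Phi^{-1}(0.975)$.
- In case 3, take $r=\sqrt{2.7}<1.644<\Phi^{-1}(0.95)$.

In each case $\beta(1)<\bar\Phi(r)$. By Lemma 3, $r$ is admissible under every $R_\tau$ for every pair with $R_{ij}<R'_{ij}$. In case 3 this uses Assumption 4, which gives $(R_\tau)_{ij}\le0$ for those pairs.

We first show that $\beta$ is strictly increasing near any $\tau_0$ with $\beta(\tau_0)<\bar\Phi(r)$. By continuity, there are $c_0<c$ and a relatively open interval $J\subset[0,1]$ containing $\tau_0$ such that $P_{R_\tau}(c_0)<\bar\Phi(r)$ for all $\tau\in J$. For $\tau_1<\tau_2$ in $J$, (F2) gives
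$$E_{\tau_2}g_\delta(S)-E_{\tau_1}g_\delta(S)=\sum_{i<j}(R'_{ij}-R_{ij})\int_{\tau_1}^{\tau_2}E_\tau\big[g_\delta''(S)f_i'(X_i)f_j'(X_j)\big]\,d\tau.$$

Let $\delta\to0$ along a sequence. The left side tends to $\beta(\tau_2)-\beta(\tau_1)$. On the right, all coefficients are nonnegative and at least one is positive. By Lemma 2, each integrand with a positive coefficient is nonnegative and has a positive lower limit at every $\tau$. Fatou's lemma gives $\beta(\tau_2)>\beta(\tau_1)$.

Now let $\tau_*$ be the smallest $\tau\in[0,1]$ such that $\beta\le\beta(1)$ on $[\tau,1]$. It exists by continuity. Since $\beta(\tau_*)<\bar\Phi(r)$, the function $\beta$ is increasing near $\tau_*$, and this forces $\tau_*=0$. Hence $\beta<\bar\Phi(r)$ on all of $[0,1]$. So $\beta$ is strictly increasing near every point, and $\beta(0)<\beta(1)$. ∎

**Proof of Theorem 2.** The supremum over $H_0$ equals $P_R(c_\alpha)$. If $R=I$, this is $\alpha$. Otherwise Assumptions 3 and 4 hold with $R'=I$, and case 3 of Theorem 1 gives $P_R(c_\alpha)<\alpha$. ∎

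**Proof of Proposition 1.** For part 1, the mean of $S$ does not depend on $R$. By (F2), $\operatorname{Cov}\{f_i(X_i),f_j(X_j)\}$ is strictly increasing in $R_{ij}$, so the variance of $S$ is strictly smaller under $R$ than under $I$. If $P_R(c)\le P_I(c)$ held for all $c$, the equality of the means would force the two laws to coincide, which is a contradiction. Hence $P_R(c)>P_I(c)$ for some $c>0$. The level $\alpha=P_I(c)$ exceeds $0.05$ by Theorem 2.

For part 2, let $n=2$ and $t=e^{-c_\alpha}\in(0,1)$. Choose a smooth function $b\ge0$ with compact support in $(0,1)$ and $b'(\sqrt t)<0$. Choose a nonzero smooth function $a\ge0$ with compact support in $(t,1)$, so close to $\sqrt t$ that $b'(t/u)<0$ on its support. For small $\varepsilon>0$,
$$1-\varepsilon a'(u)b'(v)$$
is a density on $(0,1)^2$ with uniform marginals. Its distribution function is $uv-\varepsilon a(u)b(v)\le uv$. For two variables, this inequality is equivalent to negative association (Joag-Dev and Proschan, 1983). The rejection probability is
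$$P(p_1p_2<t)=\alpha-\varepsilon\int a'(u)b(t/u)\,du=\alpha-\varepsilon\int a(u)b'(t/u)\frac{t}{u^2}\,du>\alpha.\qquad∎$$

**Proof of Theorem 3.** Part 1 is case 2 of Theorem 1.

For part 2, suppose that $P_R(c_\alpha)\le\alpha$. Applying case 2 to the pair $(I,R)$ gives $\alpha=P_I(c_\alpha)<P_R(c_\alpha)$, which is a contradiction.

For part 3, let $R'$ be the matrix whose entries all equal $1$. Under $N(0,R')$ we have $S=-\log p_1$, so $P_{R'}(-\log\alpha)=\alpha$. Now apply part 1 and use the fact that $S$ has no atoms. ∎
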